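\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Heat trace on polygonal domains]{A short proof of the heat trace
expansion on curvilinear polygonal domains in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nursultanov, Rowlett and Sher proved that the heat trace of a curvilinear
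polygonal domain in a surface, with any mixture of Dirichlet, Neumann and Robin
conditions, has a complete polyhomogeneous expansion, and they computed its
first three coefficients. We give a short proof based on quadratic forms and
finite propagation speed. The proof also shows that the expansion contains no
logarithms.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Which geometric quantities are shared by isospectral domains? Weyl's law shows
that area is one. The standard way to find others, going back to Kac \cite{kac}
and McKean and Singer \cite{ms}, is to expand the \emph{heat trace}
\[
\Tr e^{-t\Delta}=\sum_{j=1}^\infty e^{-t\lambda_j}
\]
as $t\to0$, where the $\lambda_j$ are the eigenvalues of the Laplacian. For a
smoothly bounded surface the first three coefficients give the area, the
perimeter and the Euler characteristic. This paper concerns surfaces whose
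boundary has corners, in the following sense.

\begin{definition}\label{def:domain}
A \emph{curvilinear polygonal domain} is a compact subset $\Omega$ of a smooth
Riemannian surface $(M,g)$ which is the closure of its interior and is bounded
by finitely many disjoint, piecewise smooth, simple closed curves. Finitely many
boundary points $V_1,\dots,V_n$, including all the non-smooth ones, are
designated as \emph{vertices}. They cut $\pa\Omega$ into \emph{edges}, which are
regular curves, smooth up to their endpoints. The interior angle $\alpha_j$ at
$V_j$ lies in $(0,2\pi)$ and may equal $\pi$.
\end{definition}

The corner term for Euclidean polygons has a long history; see
\cite{fedosov,kac,ms,vdbs} for the Dirichlet condition and \cite{mr,mardby} for
the Neumann condition. Geodesic polygons in curved surfaces are studied in
\cite{watson,ucar,schueth}. A jump from the Dirichlet to the Neumann condition
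on a smooth boundary is studied in \cite{dowker,dgk,avramidi,seeley}. In that
case logarithmic terms were suspected \cite{dgk}, and an expansion without them
is due to Seeley \cite{seeley}. For curved corners with the Dirichlet condition,
patching together model heat kernels gives the first three terms
\cite{lr,krusell}; the error in \cite{krusell} is $O(t^q)$ for every $q<1/2$.

The complete expansion, for all curvilinear polygonal domains and all mixtures
of boundary conditions, is the main theorem of Nursultanov, Rowlett and Sher
\cite[Theorem 1.2]{nrs}. Their proof, the only one we know of, constructs the
heat kernel on a blown-up double space by means of a parametrix and a
composition theorem. Looi and Sher \cite{ls} have used that construction to
study the coefficient of $t^{1/2}$ for planar domains.

We use the conventions of \cite{nrs}. Each edge carries either the Dirichlet
condition or the condition $\pa_\nu u=\kappa u$. Here $\nu$ is the inward unit
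normal, and $\kappa\ge0$ is smooth on that edge, up to its endpoints. The
Neumann condition is the case $\kappa=0$. Let $D$ be the union of the Dirichlet
edges, and put $\kappa=0$ on $D$. The Laplacian $\Delta\geq 0$, with the
Friedrichs extension at the vertices, is the self-adjoint operator of the form
\begin{equation}\label{eq:form}
\fa(u,u)=\int_\Omega|\nabla u|^2\,dA+\int_{\pa\Omega}\kappa|u|^2\,d\ell,
\qquad u\in\cH=\{u\in H^1(\Omega):u|_D=0\}.
\end{equation}
We write $K$ for the Gauss curvature and $k_g$ for the geodesic curvature of the
boundary. Let $d_j\in\{0,1,2\}$ be the number of Dirichlet arcs among the two
which meet at $V_j$. We prove the following.

\begin{theorem}\label{thm:main}
The function $T\mapsto T^2\Tr e^{-T^2\Delta}$ extends to a smooth function on
$[0,\infty)$. In particular there is a complete expansion
\[
\Tr e^{-t\Delta}\sim\sum_{i=-2}^\infty a_{i/2}\,t^{i/2},\qquad t\to0,
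\]
which may be differentiated term by term any number of times. Its first
coefficients are
\begin{gather*}
a_{-1}=\frac{A(\Omega)}{4\pi},\qquad
a_{-1/2}=\frac{\ell(\pa\Omega\setminus D)-\ell(D)}{8\sqrt\pi},\\
a_0=\frac1{12\pi}\int_\Omega K\,dA+\frac1{12\pi}\int_{\pa\Omega}k_g\,d\ell
-\frac1{2\pi}\int_{\pa\Omega}\kappa\,d\ell\\
+\sum_{d_j\ne1}\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}
-\sum_{d_j=1}\frac{\pi^2+2\alpha_j^2}{48\pi\alpha_j}.
\end{gather*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{nrs}, which gives a polyhomogeneous conormal
expansion with these three coefficients and remainder $O(t^{1/2}\log t)$.
Whether logarithms occur is left open there, and Looi and Sher \cite{ls} expect
that the logarithm in their remainder $O(t\log t)$ can be removed. Theorem
\ref{thm:main} rules out logarithms at every order.
\end{remark}

The idea is to avoid describing the heat kernel. We replace $e^{-T^2\Delta}$ by
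an operator $\Phi(h\sqrt\Delta)$ which propagates only a distance $h$. Its trace
is \emph{exactly} an integral of traces over boxes of size comparable to $h$.
After a shear which flattens the corner and a magnification by $1/h$, all these
boxes become one fixed rectangle with one fixed form domain. The coefficients of
the form jump across the middle of the rectangle, but they depend smoothly on
$h$ down to $h=0$, and so the trace has the required regularity at $h=0$. The
same formula shows that the constant contributed by a vertex depends only on
$\alpha_j$ and $d_j$. We read it off from a spherical lune.

No parametrix, sector heat kernel or regularity theory at corners is needed.
Apart from textbook facts, we quote only the first three heat coefficients of a
\emph{smoothly} bounded surface, as \cite{nrs} also does, and these play no part
in the existence of the expansion. We do not recover the description of the
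heat kernel itself, which is a separate result of \cite{nrs}.

The individual tools are known. Localizing functions of the Laplacian by finite
propagation speed is the method of Cheeger, Gromov and Taylor \cite{cgt}, and
the superposition \eqref{eq:gauss} was used by Sikora \cite{sikora} to prove
Gaussian bounds. Perturbation of forms with a fixed domain is in Kato
\cite{kato}. Continuous partitions of unity are common in semiclassical analysis
\cite{ss}, and scaling at a conical point is basic to the work of Br\"uning and
Seeley \cite{bs}. The spectrum of the lune goes back to Gromes \cite{gromes},
and its use for corner terms to \cite{watson}; for mixed conditions see
\cite{dowker,dgk}. What we add is the exact formula of Proposition
\ref{prop:exact} and its use.

In \S\ref{s:prelim} we prove three general lemmas about $\Phi(h\sqrt\Delta)$.
In \S\ref{s:models} we introduce the model problems on the rectangle and derive
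the exact formula. In \S\ref{s:trace} we deduce Theorem \ref{thm:main}. The
separation of variables on the lune is recalled in Appendix \ref{app:lune}.

\section{Analytic preliminaries}\label{s:prelim}

Let $B=[-5,5]\times[0,5]$, with halves $B_\pm=\{y\in B:\pm y_1\ge0\}$. Let $X$
be either a curvilinear polygonal domain, or $B$ with a metric which is smooth
on each of $B_\pm$ and may jump between them. A \emph{problem} on $X$ is a form
\eqref{eq:form}, where $D$ is a finite union of boundary arcs and $\kappa\ge0$
is bounded. As $X$ is a Lipschitz domain, the trace theorem shows that the form
is closed. We call its operator $L$. Replacing $(g,\kappa)$ by
$(h^{-2}g,h\kappa)$ replaces $L$ by $h^2L$.

The eigenvalues of $L$ satisfy $1+\lambda_j\ge cj$ with $c>0$. This follows from
the min-max principle and the Neumann spectrum of a rectangle, since finitely
many bi-Lipschitz images of rectangles cover $X$. Hence
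\begin{equation}\label{eq:HS}
\sum_j(1+\lambda_j)^{-2}<\infty .
\end{equation}
If $f$ is a bounded function on $X$ and $|F(\lambda)|\le C(1+\lambda)^{-2}$,
then, with $e_j$ the orthonormal eigenfunctions,
\begin{equation}\label{eq:density}
\Tr\big(fF(L)\big)=\int_X f\sum_jF(\lambda_j)|e_j|^2\,dA,
\end{equation}
and the sum converges absolutely in $L^1(X)$.

\subsection{A substitute for the heat operator}

Fix an integer $m\ge2$, put $k=3m+11$, and define
\[
\Phi(\xi)=\int_0^1(1-\tau^2)^k\cos(\tau\xi)\,d\tau .
\]
This function is even and entire. Writing it as an integral over $[-1,1]$ and
integrating by parts $k$ times gives
\begin{equation}\label{eq:decay}
|\Phi^{(i)}(\xi)|\le C_i(1+|\xi|)^{-k},\qquad \xi\in\R,\quad i\ge0 .
\end{equation}
For bounded $f$ and $h,T>0$, set
\[
W_f(h)=h^2\Tr\big(f\,\Phi(h\sqrt L)\big),\qquad
Z_f(T)=T^2\Tr\big(fe^{-T^2L}\big).
\]

\begin{lemma}\label{lem:super}
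If $W_f$ agrees for small $h>0$ with a function in $C^m([0,\infty))$, then $Z_f$
extends to a function in $C^m([0,\infty))$. Moreover
$Z_f^{(i)}(0)=C_{i,m}W_f^{(i)}(0)$ for $i\le m$, where $C_{i,m}$ depends only on
$i$ and $m$.
\end{lemma}

\begin{proof}
Substituting $\sigma=s\tau$ and changing the order of integration, we find
\begin{equation}\label{eq:gauss}
\begin{aligned}
\int_0^\infty s^{2k+2}e^{-s^2/4}\Phi(s\xi)\,ds
&=\int_0^\infty\cos(\sigma\xi)\int_\sigma^\infty
s(s^2-\sigma^2)^ke^{-s^2/4}\,ds\,d\sigma\\
&=2^{2k+1}k!\int_0^\infty\cos(\sigma\xi)e^{-\sigma^2/4}\,d\sigma
=c_ke^{-\xi^2},
\end{aligned}
\end{equation}
where $c_k=2^{2k+1}k!\sqrt\pi$. By \eqref{eq:HS} and \eqref{eq:decay},
$\sum_j|\Phi(h\sqrt{\lambda_j})|\le C(1+h^{-4})$. So Fubini's theorem gives
\[
Z_f(T)=c_k^{-1}\int_0^\infty s^{2k}e^{-s^2/4}\,W_f(sT)\,ds .
\]
For $h\ge h_0>0$ and $i\le m$ we have
$|\pa_h^i\Phi(h\sqrt\lambda)|\le C(h_0)(1+\lambda)^{-2}$. Thus $W_f$ is $C^m$ on
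all of $[0,\infty)$, and its derivatives up to order $m$ are $O(1+h^2)$. We may
therefore differentiate $m$ times under the integral, up to $T=0$.
\end{proof}

\subsection{Locality}

Two problems, on $X$ and $X'$, \emph{agree on $U$} if $U$ is a relatively open
subset of $X$, identified with a relatively open subset of $X'$ by a locally
bi-Lipschitz homeomorphism which preserves the metric, the Dirichlet set and
$\kappa$. The two form domains then have the same elements with compact support
in $U$, and on these the forms and the $L^2$ products coincide.

\begin{lemma}\label{lem:local}
Suppose that two problems, with operators $L$ and $L'$, agree on $U$. Let $w$ be
a Lipschitz function on $X$ with $|\nabla w|\le1$ almost everywhere and
$\{w\le1\}\subset U$. If $f$ is bounded and vanishes outside $\{w<0\}$, then
\[
\Tr\big(f\,\Phi(\sqrt L)\big)=\Tr\big(f\,\Phi(\sqrt{L'})\big).
\]
Consequently, for any bounded $f$ with compact support in $U$, the two problems
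have the same $W_f(h)$ for all small $h$.
\end{lemma}

\begin{proof}
For real $u_0\in\cH$ and $N>0$, let $u(\tau)=\cos(\tau\sqrt L)u_0$ and
\[
E(\tau)=\int_Xe^{Nw}\big(\dot u^2+|\nabla u|^2\big)\,dA
+\int_{\pa X}e^{Nw}\kappa u^2\,d\ell .
\]
If $u_0$ is a finite sum of eigenfunctions, we test $\ddot u+Lu=0$ against
$e^{Nw}\dot u\in\cH$ and obtain
\[
\dot E=-2N\int_Xe^{Nw}\,\dot u\,\langle\nabla w,\nabla u\rangle\,dA\le NE .
\]
So $E(\tau)\le e^{N\tau}E(0)$ for $\tau\geq0$, and by density this holds for all
real $u_0\in\cH$. Now let $u_0$ be supported in $\{w<0\}$. Then
$\int e^{N(w-\tau)}\dot u(\tau)^2\,dA\le\fa(u_0,u_0)$, and letting $N\to\infty$
shows that $\dot u(\tau)=0$ on $\{w>\tau\}$. Hence for $0\le\tau\le1$ the
function $u(\tau)$ is supported in the compact set $\{w\le1\}\subset U$, and we
may regard it as an element of the form domain of $L'$.

Let $L'e=\lambda e$, and let $\zeta$ be a Lipschitz function with compact
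support in $U$ which equals $1$ near $\{w\le1\}$. On $[0,1]$ the function
$\varphi(\tau)=\langle u(\tau),e\rangle=\langle u(\tau),\zeta e\rangle$
satisfies
\[
\ddot\varphi=-\fa(u,\zeta e)=-\fa'(u,e)=-\lambda\varphi,\qquad\dot\varphi(0)=0 .
\]
Therefore $u(\tau)=\cos(\tau\sqrt{L'})u_0$ on $[0,1]$, and so
$\Phi(\sqrt L)u_0=\Phi(\sqrt{L'})u_0$. By density this holds for all
$u_0\in L^2(\{w<0\})$. Both traces can be computed in an orthonormal basis of
that space, so they are equal.

For the last statement, choose a Lipschitz $w$ which equals $-1$ on $\supp f$
and $2$ outside a compact subset of $U$. For small $h$ its gradient in the
metric $h^{-2}g$ has length at most $1$, so the first statement applies to
$h^2L$ and $h^2L'$.
\end{proof}

\subsection{Dependence on the coefficients}

Below, parameters range over a product of intervals, and derivatives at
endpoints are one-sided.

\begin{lemma}\label{lem:smooth}
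Consider a family of problems on $B$ with a fixed Dirichlet set. Suppose that
the coefficients $g_{ij}$ and $\kappa$, and a bounded function $f$, depend
smoothly on the parameters in the supremum norm. Then
$\Tr(f\,\Phi(\sqrt L))$ is a $C^m$ function of the parameters.
\end{lemma}

\begin{proof}
Give the fixed space $\cH$ the Euclidean $H^1$ product, and let
$J:\cH\to L^2(B,dy)$ be the inclusion. By \eqref{eq:HS} for the Euclidean
problem with $\kappa=0$, the operator $JJ^*$ is Hilbert--Schmidt. That is, $J$
lies in the Schatten class $\mathcal S_4$. Put $\rho=\sqrt{\det g}$ and define
$S$ on $\cH$ by
\[
\langle Su,v\rangle_\cH=\fa(u,v)+\int_Bu\bar v\rho\,dy .
\]
This operator is bounded and invertible, and is smooth in the parameters in
operator norm. By H\"older's inequality for Schatten classes,
\[
R:=\rho^{1/2}(1+L)^{-1}\rho^{-1/2}=\rho^{1/2}JS^{-1}J^*\rho^{1/2}
\]
is smooth in the Hilbert--Schmidt norm. It is self-adjoint on the fixed space
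$L^2(B,dy)$, with spectrum in $[0,1]$. Since $f$ commutes with $\rho$,
\[
\Tr\big(f\,\Phi(\sqrt L)\big)=\Tr\big(fR^2\psi(R)\big),\qquad
\psi(r)=r^{-2}\Phi\big(\sqrt{1/r-1}\big).
\]
As $fR^2$ is smooth in trace norm, it suffices to show that $\psi(R)$ is $C^m$
in operator norm.

The function $\psi$ is smooth on $(0,\infty)$ because $\Phi$ is even and entire.
By \eqref{eq:decay}, $\psi^{(i)}(r)=O(r^{(k-4-3i)/2})$ as $r\to0$, and the
exponent is positive for $i\le m+2$. Extending by zero to the left and cutting
off to the right of $1$, we may assume $\psi\in C_c^{m+2}(\R)$. Then
\[
\psi(R)=\frac1{2\pi}\int_\R\hat\psi(s)e^{\mathrm isR}\,ds,\qquad
|\hat\psi(s)|\le C(1+|s|)^{-m-2}.
\]
The operators $e^{\mathrm isR}$ are unitary. Iterating Duhamel's formula
\[
\pa e^{\mathrm isR}
=\mathrm i\int_0^se^{\mathrm i\sigma R}(\pa R)e^{\mathrm i(s-\sigma)R}\,d\sigma
\]
therefore bounds their parameter derivatives of order at most $m$ by
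$C(1+|s|)^m$, locally uniformly in the parameters. So we may differentiate $m$
times under the integral.
\end{proof}

\section{Model problems}\label{s:models}

\subsection{Flattening the boundary}\label{s:charts}

Let $\Pi=\R\times[0,\infty)$, with closed quadrants
$\Pi_\pm=\{x\in\Pi:\pm x_1\ge0\}$. A function, map or metric is \emph{piecewise
smooth} if it is given by a smooth one on each quadrant. The two pieces need not
match on the $x_2$-axis.

Let $p\in\pa\Omega$ have interior angle $\alpha$, where $\alpha=\pi$ if $p$ is
not a vertex. Choose normal coordinates $z$ on $M$ at $p$ in which the positive
$z_2$-axis bisects the interior angle. The two boundary arcs leave $p$ in the
directions $(\pm\sin\frac\alpha2,\cos\frac\alpha2)$. If exactly one of them is
Dirichlet, we put it on the right. Since $\sin\frac\alpha2>0$, near $p$ we have
$\Omega=\{z_2\ge\gamma(z_1)\}$, where $\gamma(0)=0$ and $\gamma$ is smooth up to
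$0$ from either side. For $\Lambda>0$, the shear
\[
\Psi(x)=\big(\Lambda x_1,\ \Lambda x_2+\gamma(\Lambda x_1)\big)
\]
is a piecewise smooth bi-Lipschitz map from a small half-disc
$O=\{x\in\Pi:|x|<\delta\}$ onto a neighborhood of $p$ in $\Omega$. Its
linearization at $0$ on the two quadrants is
\begin{equation}\label{eq:Psi0}
\Psi_0(x)=\Lambda\big(x_1,\ x_2+|x_1|\cot\tfrac\alpha2\big).
\end{equation}
Fix $\Lambda$, depending only on $\alpha$, so large that
$\Psi_0^*dz^2\ge2\,dx^2$. Then $\Psi^*g\ge dx^2$ on $O$ if $\delta$ is small. At
an interior point $p$ we use instead $\Psi(x)=2(x_1,x_2-1)$, in normal
coordinates at $p$, on a small disc $O$ centered at $(0,1)$.

In both cases we call $O$ a \emph{chart} and identify it with its image. Note
that $O$ is symmetric in the $x_2$-axis. After shrinking $O$ and using a cutoff,
we can extend the data from $O$ to $\Pi$ so that:
\begin{itemize}
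\item $g$ is a piecewise smooth metric on $\Pi$ with $g\ge dx^2$;
\item $\kappa\ge0$ is a piecewise smooth function on $\Pi$, independent of
$x_2$;
\item each of the two halves of $\pa\Pi$ is either entirely Dirichlet or
entirely Robin.
\end{itemize}

\subsection{A family of problems on one rectangle}

Fix a chart. For $q\in[0,\infty)^2$ and $h\ge0$, define
\[
\iota_{q,h}:B_\pm\to\Pi_\pm,\qquad
\iota_{q,h}(y)=(\pm q_1+hy_1,\ q_2+hy_2).
\]
The image consists of two squares of side $5h$ in mirror position, which are
adjacent when $q_1=0$. When a piecewise smooth function is composed with
$\iota_{q,h}$, its piece on $\Pi_\pm$ is used on $B_\pm$.

\begin{definition}
Let $L_{q,h}$ be the operator of the following problem on $B$. The metric is
$\sum(g_{ij}\circ\iota_{q,h})\,dy_i\,dy_j$. A half of the bottom side is
Dirichlet if the corresponding half of $\pa\Pi$ is, and otherwise has Robin
coefficient $h\,\kappa\circ\iota_{q,h}$. The other three sides are Neumann.
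\end{definition}

The Dirichlet set does not depend on $(q,h)$, and the coefficients are smooth in
$(q,h)\in[0,\infty)^3$ in the supremum norm. Thus Lemma \ref{lem:smooth} applies
to this family, \emph{including at $h=0$}.

\subsection{An exact formula for the trace}

Fix, once and for all, a smooth function $\eta$ on $\R$ which equals $1$ on
$(-\infty,2]$ and $0$ on $[3,\infty)$. Put $\eta_0=\eta$, and $\eta_a=-\eta'$
for $a>0$. With $\delta_0$ the unit mass at $0$, we have for all $s\geq 0$ and
$h>0$
\begin{equation}\label{eq:pou}
\int_{[0,\infty)}\eta_a\Big(\frac{s-a}h\Big)\,(da+h\delta_0)
=h\big(1-\eta(s/h)\big)+h\,\eta(s/h)=h .
\end{equation}
Define a cutoff on $B$ and a measure on $[0,\infty)^2$ by
\[
\chi_q(y)=\eta_{q_1}(|y_1|)\,\eta_{q_2}(y_2),\qquad
d\omega_h(q)=(dq_1+h\delta_0)\otimes(dq_2+h\delta_0).
\]
There are only four different functions $\chi_q$, according to which coordinates
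of $q$ vanish.

\begin{proposition}\label{prop:exact}
Let $f$ be a smooth function on $\Omega$ with compact support in the chart $O$.
For all sufficiently small $h>0$,
\begin{equation}\label{eq:exact}
h^2\Tr\big(f\,\Phi(h\sqrt\Delta)\big)=\int_{[0,\infty)^2}
\Tr\Big(\chi_q\,(f\circ\iota_{q,h})\,\Phi\big(\sqrt{L_{q,h}}\big)\Big)
\,d\omega_h(q).
\end{equation}
\end{proposition}

\begin{proof}
The function
\[
\theta_{q,h}(x)=\eta_{q_1}\Big(\frac{|x_1|-q_1}h\Big)\,
\eta_{q_2}\Big(\frac{x_2-q_2}h\Big),\qquad x\in\Pi,
\]
vanishes outside the image of $\iota_{q,h}$, and
$\theta_{q,h}\circ\iota_{q,h}=\chi_q$. By \eqref{eq:pou},
$\int\theta_{q,h}(x)\,d\omega_h(q)=h^2$ for every $x$. In view of
\eqref{eq:density} and Fubini's theorem, it suffices to prove that for every $q$
\begin{equation}\label{eq:onebox}
\Tr\big(\theta_{q,h}f\,\Phi(h\sqrt\Delta)\big)
=\Tr\Big(\chi_q\,(f\circ\iota_{q,h})\,\Phi\big(\sqrt{L_{q,h}}\big)\Big).
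\end{equation}
If neither square $\iota_{q,h}(B_\pm)$ meets $\supp f$, both sides vanish.
Otherwise both squares lie in $O$, by the symmetry of $O$, provided that
$5\sqrt2\,h<\dist(\supp f,\Pi\setminus O)$.

Let $U$ be obtained from $B$ by removing the top and the two lateral sides, the
middle segment $\{y_1=0\}$ if $q_1>0$, and the bottom side if $q_2>0$. Then
$\iota_{q,h}$ maps $U$ homeomorphically onto a relatively open subset of $O$. By
the definition of $L_{q,h}$, its problem agrees on $U$ with the problem
$(h^{-2}g,h\kappa)$ on $\Omega$, whose operator is $h^2\Delta$.

Since $\eta$ vanishes on $[3,\infty)$ and $\eta'$ is supported in $[2,3]$, the
Euclidean distance from $\supp\chi_q$ to $B\setminus U$ is at least $2$. The
metric on $B$ is at least the Euclidean one. So Lemma \ref{lem:local} applies
with $w=\dist(\cdot,\supp\chi_q)-\frac12$, the distance being Euclidean, and
gives \eqref{eq:onebox}.
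\end{proof}

\section{Heat trace on a curvilinear polygonal domain}\label{s:trace}

From now on $W_f$ and $Z_f$ refer to the operator $\Delta$ on $\Omega$.

\subsection{The complete expansion}

\begin{theorem}\label{thm:smooth}
For every smooth function $f$ on $\Omega$, the function $Z_f$ extends smoothly
to $[0,\infty)$.
\end{theorem}

\begin{proof}
By a partition of unity we may assume that $f$ has compact support in a chart.
Expanding $d\omega_h$ writes the right side of \eqref{eq:exact} as an integral
over the open quadrant, plus $h$ times an integral over each open half-axis,
plus $h^2$ times the value at $q=0$. In each of these four terms $\chi_q$ is a
fixed function. By Lemma \ref{lem:smooth}, each integrand is therefore the
restriction of a $C^m$ function of $(q,h)\in[0,\infty)^3$. It vanishes for $q$
outside a fixed bounded set, because $|\iota_{q,h}(y)|\ge|q|$. So the right side
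of \eqref{eq:exact} is $C^m$ in $h\in[0,\infty)$. By Lemma \ref{lem:super},
$Z_f\in C^m([0,\infty))$. Finally, $m$ is arbitrary and $Z_f$ does not depend on
it.
\end{proof}

The case $f=1$ is the first assertion of Theorem \ref{thm:main}. Each Taylor
remainder of $Z_1$ is $T^N$ times a smooth function, and this form is preserved
by $t\pa_t=\frac12T\pa_T$. Hence the expansion is polyhomogeneous conormal and
can be differentiated term by term.

It remains to compute three coefficients. We take $m=2$ and write
$b_i(f)=Z_f^{(i)}(0)/i!$, so that $a_{i/2-1}=b_i(1)$.

\subsection{Interior and edge contributions}

Let $\varsigma=-1$ on $D$ and $\varsigma=1$ on the rest of $\pa\Omega$. Define
\begin{gather*}
I_0(f)=\frac1{4\pi}\int_\Omega f\,dA,\qquad
I_1(f)=\frac1{8\sqrt\pi}\int_{\pa\Omega}\varsigma f\,d\ell,\\
I_2(f)=\frac1{12\pi}\int_\Omega fK\,dA+\int_{\pa\Omega}
\Big(\frac{fk_g}{12\pi}-\frac{f\kappa}{2\pi}
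+\frac{\varsigma\,\pa_\nu f}{8\pi}\Big)\,d\ell .
\end{gather*}
We use the following classical result of McKean and Singer \cite{ms}, in the
form given by Branson and Gilkey \cite{bg}.

\begin{theorem}\label{thm:classical}
Suppose that $\pa\Omega$ is smooth and carries either the Dirichlet condition
everywhere or a Robin condition with smooth $\kappa$ everywhere. Then
$b_i(f)=I_i(f)$ for $i=0,1,2$ and all smooth $f$.
\end{theorem}

For a general curvilinear polygonal domain it follows that
\begin{equation}\label{eq:away}
b_i(f)=I_i(f),\quad i=0,1,2,\qquad\text{if $f$ vanishes near the vertices.}
\end{equation}
Indeed, near any point other than a vertex, our problem agrees with a problem as
in Theorem \ref{thm:classical} on a small smoothly bounded disc in $M$. For $f$
supported in such a neighborhood, Lemmas \ref{lem:local} and \ref{lem:super}
show that the two problems have the same $b_i(f)$. A partition of unity gives
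\eqref{eq:away}.

\subsection{Vertex contributions}

\begin{proposition}\label{prop:universal}
There are numbers $c(\alpha,d)$, depending only on $\alpha\in(0,2\pi)$ and
$d\in\{0,1,2\}$, such that in the setting of Theorem \ref{thm:main}
\[
a_{-1}=I_0(1),\qquad a_{-1/2}=I_1(1),\qquad
a_0=I_2(1)+\sum_{j=1}^nc(\alpha_j,d_j).
\]
\end{proposition}

\begin{proof}
Consider a vertex with data $(\alpha,d)$, with the normal coordinates $z$ and
the chart of \S\ref{s:charts}. For small $\eps>0$ let
$f_\eps=\eta(|z|/\eps)$. By \eqref{eq:away}, $b_i(1)-I_i(1)$ is the sum over the
vertices of $b_i(f_\eps)-I_i(f_\eps)$. We let $\eps\to0$.

Along a smooth arc issuing from the vertex, $\pa_\nu|z|=O(|z|)$. Thus $f_\eps$
and $\pa_\nu f_\eps$ are bounded uniformly in $\eps$. They are supported in
$\{|z|\le3\eps\}$, so $I_i(f_\eps)\to0$ for $i=0,1,2$.

In the chart, $f_\eps(\eps x)=F_\eps(x)$, where
$F_\eps(x)=\eta(|\Psi(\eps x)/\eps|)$, extended by zero. These functions are
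supported in a fixed bounded set. On each quadrant they are smooth in $(\eps,x)$
down to $\eps=0$, where $F_0=\eta(|\Psi_0|)$. Apply \eqref{eq:exact} to $f_\eps$
with $\eps h$ in place of $h$, and substitute $\eps q$ for $q$. Since
$\iota_{\eps q,\eps h}=\eps\,\iota_{q,h}$ and $\chi_{\eps q}=\chi_q$, for each
small $\eps>0$ and all sufficiently small $h$ we get
\[
\eps^{-2}W_{f_\eps}(\eps h)=G(\eps,h):=\int_{[0,\infty)^2}
\Tr\Big(\chi_q\,(F_\eps\circ\iota_{q,h})\,
\Phi\big(\sqrt{L_{\eps q,\eps h}}\big)\Big)\,d\omega_h(q).
\]
As in the proof of Theorem \ref{thm:smooth}, Lemma \ref{lem:smooth} shows that
$G$ is $C^2$ on $[0,\eps_0]\times[0,\infty)$ for some $\eps_0>0$. By Lemma
\ref{lem:super},
\[
\eps^{i-2}\,b_i(f_\eps)=\frac{C_{i,2}}{i!}\,\pa_h^iG(\eps,0)
\longrightarrow\frac{C_{i,2}}{i!}\,\pa_h^iG(0,0),\qquad i=0,1,2 .
\]
So $b_0(f_\eps)$ and $b_1(f_\eps)$ tend to zero, while $b_2(f_\eps)$ tends to a
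number determined by $G(0,\cdot)$, hence by $F_0$ and $L_{0,0}$. The problem
defining $L_{0,0}$ has metric $\Psi_0^*dz^2$, Robin coefficient zero, and a
Dirichlet set determined by $d$. By \eqref{eq:Psi0}, $\Psi_0$ is determined by
$\alpha$. The limit therefore depends only on $(\alpha,d)$.
\end{proof}

One example for each $(\alpha,d)$ now completes the proof of Theorem
\ref{thm:main}.

\begin{proposition}\label{prop:values}
For all $\alpha\in(0,2\pi)$,
\[
c(\alpha,0)=c(\alpha,2)=\frac{\pi^2-\alpha^2}{24\pi\alpha},\qquad
c(\alpha,1)=-\frac{\pi^2+2\alpha^2}{48\pi\alpha}.
\]
\end{proposition}

\begin{proof}
Put $\beta=\pi/\alpha$. Let $\Omega$ be the lune of angle $\alpha$ between two
meridians of the unit sphere, with the Dirichlet condition on $d$ of its two
edges and the Neumann condition on the others. It has area $2\alpha$, geodesic
edges and two vertices. By Proposition \ref{prop:universal},
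\[
a_{-1}=\frac1{2\beta},\qquad a_0=\frac1{6\beta}+2c(\alpha,d).
\]
Its eigenvalues are $\xi_{jl}^2-\frac14$, where
$\xi_{jl}=(j+\frac d2)\beta+l+\frac12$ and $j,l\ge0$ are integers; see Appendix
\ref{app:lune}. Therefore
\[
\sum_{j,l}e^{-t\xi_{jl}^2}=e^{-t/4}\Tr e^{-t\Delta}
=\frac{a_{-1}}t+\frac{a_{-1/2}}{\sqrt t}+Y(t),
\]
where $Y$ is bounded and continuous on $[0,\infty)$, and
\begin{equation}\label{eq:Y0}
Y(0)=a_0-\frac{a_{-1}}4=\frac1{24\beta}+2c(\alpha,d).
\end{equation}
The subordination formula
$e^{-s\xi}=\int_0^\infty e^{-s^2\xi^2/(4u)}e^{-u}(\pi u)^{-1/2}\,du$ and
dominated convergence give
\[
\sum_{j,l}e^{-s\xi_{jl}}
=\frac{2a_{-1}}{s^2}+\frac{2a_{-1/2}}{\sqrt\pi\,s}+Y(0)+o(1),\qquad s\to0 .
\]
The left side is a product of two geometric series, and equals
\[
\frac{e^{(1-d)\beta s/2}}{4\sinh(s/2)\sinh(\beta s/2)}
=\frac1{\beta s^2}+\frac{1-d}{2s}
+\frac{(3(1-d)^2-1)\beta}{24}-\frac1{24\beta}+O(s).
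\]
Comparing the constant term with \eqref{eq:Y0}, we find
\[
c(\alpha,d)=\frac{(3(1-d)^2-1)\,\pi}{48\alpha}-\frac\alpha{24\pi},
\]
which is the claim.
\end{proof}

\appendix

\section{The spectrum of a lune}\label{app:lune}

The lune is $\{0\le r\le\pi,\ 0\le\phi\le\alpha\}$ with metric
$dr^2+\sin^2r\,d\phi^2$. If $d=1$, let $\phi=0$ be the Dirichlet edge. For
$j\ge0$ put $\mu=\mu_j=(j+\frac d2)\pi/\alpha$. Let
$\Theta_j(\phi)=\cos\mu\phi$ if $d=0$, and $\Theta_j(\phi)=\sin\mu\phi$
otherwise. These functions satisfy the boundary conditions and form an
orthogonal basis of $L^2(0,\alpha)$.

On functions $(\sin r)^\mu P(\cos r)\Theta_j(\phi)$ the Laplacian acts by
\[
P(x)\longmapsto-(1-x^2)P''+2(\mu+1)xP'+\mu(\mu+1)P .
\]
The Gegenbauer polynomials $P=C_l^{(\mu+1/2)}$, $l\ge0$, are eigenfunctions of
this operator, with eigenvalues $(\mu+l)(\mu+l+1)=\xi_{jl}^2-\frac14$. They form
an orthogonal basis of $L^2((-1,1),(1-x^2)^\mu dx)$. The resulting functions
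$u_{jl}$ are thus an orthogonal basis of $L^2$ of the lune.

We check that they lie in the domain of the operator defined by
\eqref{eq:form}. For some $\delta>0$ we have
$|\nabla u_{jl}|=O((\sin r)^{\delta-1})$, so $u_{jl}\in\cH$. For bounded
$v\in\cH$, apply Green's formula on $\{\eps<r<\pi-\eps\}$. The boundary terms on
the edges vanish, and those on the two short arcs are $O(\eps^\delta)$. Hence
$\fa(u_{jl},v)=(\xi_{jl}^2-\frac14)\langle u_{jl},v\rangle$. Bounded functions
are dense in $\cH$ by truncation, so this holds for all $v\in\cH$, as required.

\begin{thebibliography}{99}

\bibitem{avramidi} I. Avramidi, \emph{Heat kernel asymptotics of Zaremba
boundary value problem}, Math. Phys. Anal. Geom. \textbf{7} (2004), 9--46.

\bibitem{vdbs} M. van den Berg and S. Srisatkunarajah, \emph{Heat equation for a
region in $\R^2$ with a polygonal boundary}, J. London Math. Soc. (2)
\textbf{37} (1988), 119--127.

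\bibitem{bg} T. Branson and P. Gilkey, \emph{The asymptotics of the Laplacian on
a manifold with boundary}, Comm. Partial Differential Equations \textbf{15}
(1990), 245--272.

\bibitem{bs} J. Br\"uning and R. Seeley, \emph{The resolvent expansion for
second order regular singular operators}, J. Funct. Anal. \textbf{73} (1987),
369--429.

\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982),
15--53.

\bibitem{dowker} J. S. Dowker, \emph{The $N\cup D$ problem},
arXiv:hep-th/0007127.

\bibitem{dgk} J. S. Dowker, P. Gilkey and K. Kirsten, \emph{On properties of the
asymptotic expansion of the heat trace for the N/D problem},
arXiv:hep-th/0010199.

\bibitem{fedosov} B. V. Fedosov, \emph{Asymptotic formulae for the eigenvalues
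of the Laplace operator in the case of a polygonal domain}, Dokl. Akad. Nauk
SSSR \textbf{151} (1963), 786--789.

\bibitem{gromes} D. Gromes, \emph{\"Uber die asymptotische Verteilung der
Eigenwerte des Laplace-Operators f\"ur Gebiete auf der Kugeloberfl\"ache}, Math.
Z. \textbf{94} (1966), 110--121.

\bibitem{kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math.
Monthly \textbf{73} (1966), no. 4, part II, 1--23.

\bibitem{kato} T. Kato, \emph{Perturbation theory for linear operators},
Springer, 1966.

\bibitem{krusell} E. Krusell, \emph{Polyakov--Alvarez formula for curvilinear
polygonal domains with slits}, arXiv:2501.07682.

\bibitem{ls} S. Looi and D. Sher, \emph{The heat trace for domains with curved
corners}, arXiv:2512.04422.

\bibitem{lr} Z. Lu and J. Rowlett, \emph{One can hear the corners of a drum},
Bull. London Math. Soc. \textbf{48} (2016), 85--93.

\bibitem{mardby} G. M{\aa}rdby, \emph{Beyond three terms: exponential bounds in
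the Neumann heat trace of polygons}, arXiv:2606.04937.

\bibitem{mr} R. Mazzeo and J. Rowlett, \emph{A heat trace anomaly on polygons},
Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 303--319.

\bibitem{ms} H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues
of the Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{nrs} M. Nursultanov, J. Rowlett and D. Sher, \emph{The heat kernel on
curvilinear polygonal domains in surfaces}, Ann. Math. Qu\'ebec \textbf{49}
(2025), 1--61; arXiv:1905.00259.

\bibitem{schueth} D. Schueth, \emph{On the corner contributions to the heat
coefficients of geodesic polygons}, Ann. Inst. Fourier \textbf{69} (2019),
2827--2855.

\bibitem{seeley} R. Seeley, \emph{Trace expansions for the Zaremba problem},
Comm. Partial Differential Equations \textbf{27} (2002), 2403--2421.

\bibitem{sikora} A. Sikora, \emph{Riesz transform, Gaussian bounds and the
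method of wave equation}, Math. Z. \textbf{247} (2004), 643--662.

\bibitem{ss} J. P. Solovej and W. Spitzer, \emph{A new coherent states approach
to semiclassics which gives Scott's correction}, Comm. Math. Phys. \textbf{241}
(2003), 383--420.

\bibitem{ucar} E. U\c{c}ar, \emph{Spectral invariants for polygons and
orbisurfaces}, Ph.D. thesis, Humboldt-Universit\"at zu Berlin, 2017.

\bibitem{watson} S. Watson, \emph{The trace function expansion for spherical
polygons}, New Zealand J. Math. \textbf{34} (2005), 81--95.

\end{thebibliography}

\end{document}
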